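# A short proof of the formula for irreducible maps with several boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bouttier–Guitter formula for the generating function of $d$-irreducible bipartite planar maps with several boundaries. A single cut along a geodesic shows that these maps satisfy Tutte's ordinary equation, with unknown weights for the faces of degree at most $d$. The formula follows by extracting coefficients to which the unknown weights do not contribute. The proof uses no tree encoding, no recursive decomposition of slices and no substitution of maps into faces.

## 1. Introduction

This note gives a new proof of the main result of Bouttier and Guitter [1]. No result of that paper or of its predecessor [2] is assumed. We need only elementary planar topology, the Catalan numbers ${\rm Cat}(\ell)$ and formal power series.

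All maps below are planar and bipartite. A *boundary* is a distinguished face with a marked corner, and the other faces are *inner faces*. A map with one boundary is called *rooted*, and its boundary is the *outer face*. Paths may repeat vertices, whereas a *cycle* is a simple closed path.

Fix $d=2b$ with $b\ge1$. A map is *$d$-irreducible*, or *irreducible* for short, if each of its cycles either has length greater than $d$ or is the contour of an inner face of degree $d$. An inner face has weight $z$ if its degree is $d$, and weight $x_{2j}$ if its degree is $2j>d$. Let $F_{2j_1,\dots,2j_r}$ be the generating function of irreducible maps with $r$ labeled boundaries of degrees $2j_1,\dots,2j_r$, with $F_0=1$ for the one-vertex map. The result to be proved is the following.

**Theorem** ([1], eqs. (2.14) and (2.15)). *There is a unique power series $R$ in the weights, with constant term $1$, such that*

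$$
z+\sum_{\ell=0}^{b}(-1)^{b-\ell}\binom{b+\ell}{2\ell}{\rm Cat}(\ell)\,R^{b-\ell}+\sum_{j>b}\binom{2j-1}{j+b}x_{2j}R^{j+b}=0. \tag{1.1}
$$

*For $r\ge2$ and $j_1,\dots,j_r>b$, setting $N=(r-2)b+j_1+\dots+j_r$, we have*

$$
F_{2j_1,\dots,2j_r}=\frac1N\prod_{\ell=1}^r 2j_\ell\binom{2j_\ell-1}{j_\ell+b}\;\frac{\partial^{r-2}}{\partial z^{r-2}}R^{N}. \tag{1.2}
$$

The proof in [1] adapts a forest construction of Collet and Fusy [3], who treated maps with no irreducibility constraint. It takes the case $r=2$ and the equations for $R$ from [2], where irreducible maps are enumerated in two ways. One is an induction on $d$, in which maps are substituted into faces and outermost short cycles are analyzed. The other is a recursive decomposition of a family of slices. Budd [4] later extended the first method, and Bouttier, Guitter and Manet [5] the second. Maps of prescribed girth were counted by Bernardi and Fusy [6] through orientations.

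Two ideas are borrowed from [2]: irreducibility can be absorbed into renormalized weights that need not be computed, and gluing along geodesics creates no short cycle. What appears to be new is the triangular relation (2.2), which produces these weights in one step from Tutte's root-edge removal [7]. We then use the classical quadratic method [8, 9] in the Zhukovsky variable [10, Chapter 3]. The theorem is proved in Sections 2.1–2.4.

## 2. Generating functions for $d$-irreducible maps

Each monomial involves finitely many weights. We may therefore set $x_{2j}=0$ for all $j$ beyond an arbitrarily large bound, so that the sums over $j$ are finite. We write $\mathcal A=\mathbb Q[[z,x]]$ for the ring of power series in the remaining weights.

### 2.1. The starting point: a cut along one geodesic

Let $p,n$ be odd positive integers. A *$(p,n)$-map* is a rooted map of outer degree $p+n$ whose outer contour is divided, at the root corner and at a second corner, into a *left side* of length $p$ and a *right side* of length $n$. The two sides are paths with the same endpoints $s$ and $t$, which lie at odd distance. The root determines the second corner, so irreducible $(p,n)$-maps are counted by $F_{p+n}$.

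A path is a *geodesic* if it is a shortest path between its endpoints, and a *strict geodesic* if it is the only one. For odd $q$, define two generating functions:

- $A_{p,q}$ counts irreducible $(p,q)$-maps whose right side is a geodesic;
- $B_{q,n}$ counts irreducible $(q,n)$-maps whose left side is a strict geodesic.

**Cutting lemma.** *Irreducible $(p,n)$-maps with ${\rm dist}(s,t)=q$ are counted by $A_{p,q}B_{q,n}$.*

*Proof.* Let $M$ be any $(p,n)$-map, and join its two marked corners by an auxiliary arc in the outer face. A simple path $\gamma$ from $s$ to $t$ forms a Jordan curve with this arc. It thus cuts $M$ into a left part $M_1$ and a right part $M_2$, which are respectively a $(p,|\gamma|)$-map and a $(|\gamma|,n)$-map. We have $M_1\cap M_2=\gamma$, and each inner face of $M$ belongs to exactly one part. The inverse operation glues two maps along simple sides of equal length.

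Call $\gamma$ *good* if it is a geodesic of $M_1$ and a strict geodesic of $M_2$. If we split a path of $M$ at its visits to $\gamma$, each piece lies in $M_1$ or in $M_2$. Hence a good $\gamma$ has the following property:

$$
\begin{gathered}\text{a path joining two vertices } v,v' \text{ of }\gamma \text{ has length at least } |\gamma[v,v']|,\\ \text{and strictly more if it is not contained in } M_1.\end{gathered} \tag{2.1}
$$

There is exactly one good path, namely the rightmost geodesic. Indeed, a geodesic from $s$ to $t$ whose right part has the fewest edges is good, since another geodesic inside that part would have a smaller right part. By (2.1), any good path is a geodesic of $M$ whose left part contains all geodesics from $s$ to $t$. So two good paths each lie weakly to the left of the other, and they coincide.

It remains to show that, for good $\gamma$, the map $M$ is irreducible if and only if $M_1$ and $M_2$ are.

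Suppose that $M$ is irreducible. A $d$-cycle of $M_i$ bounds an inner face of $M$. This face belongs to $M_i$, since otherwise the cycle would lie in the simple path $M_1\cap M_2$. So both parts are irreducible.

Conversely, suppose that both parts are irreducible, and let $C$ be a cycle contained in neither. Then $C$ has a subpath $\alpha$ in $M_1$, using no edge of $\gamma$, which meets $\gamma$ exactly at its endpoints $v\ne v'$. The rest of $C$ is not contained in $M_1$, so (2.1) gives
$$|C|>|\alpha|+|\gamma[v,v']|.$$
The right-hand side is the length of a cycle of $M_1$, so $|C|>d$. Hence $M$ is irreducible. ∎

Summing over the distance gives

$$
F_{p+n}=\sum_{q\le p,\ q\text{ odd}}A_{p,q}\,B_{q,n}. \tag{2.2}
$$

The map reduced to a path of length $p$ gives $A_{p,p}$ a nonzero constant term, so $A_{p,p}$ is invertible in $\mathcal A$. The triangular system (2.2) can therefore be solved for the $B_{q,n}$. We conclude that *$B_{q,n}$ is a linear combination of $F_{n+1},F_{n+3},\dots,F_{n+q}$, with coefficients in $\mathcal A$ that do not depend on $n$.*

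### 2.2. Tutte's equation

Let $M$ be a rooted map of outer degree $2m=n+1\geq2$, and remove the edge $e$ that follows the root corner. If $e$ is a bridge, we obtain two rooted maps, and $M$ is irreducible if and only if both are.

Otherwise $e$ borders an inner face $f$, of degree $2j$ say. Then $M-e$ is a $(2j-1,n)$-map whose left side is the rest of the contour of $f$, and this operation is reversible. A cycle through $e$ consists of $e$ and a simple path from $s$ to $t$ in $M-e$, and the only inner face it can bound is $f$. Thus $M$ is irreducible if and only if $M-e$ is irreducible and one of the following holds:

- $j=b$, and the left side of $M-e$ is a strict geodesic;
- $j>b$, and ${\rm dist}(s,t)>d$ in $M-e$.

By the cutting lemma,

$$
F_{2m}=\sum_{i=0}^{m-1}F_{2i}F_{2m-2-2i}+zB_{d-1,n}+\sum_{j>b}x_{2j}\Big(F_{n+2j-1}-\sum_{q<d,\ q\text{ odd}}A_{2j-1,q}B_{q,n}\Big).
$$

Every $B_{q,n}$ here has $q<d$, so it is a combination of $F_{n+1},\dots,F_{n+d-1}$ with coefficients independent of $n$. Hence there are series $X_2,X_4,\dots,X_d\in\mathcal A$ without constant term such that, with $X_{2j}=x_{2j}$ for $j>b$,

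$$
F_{2m}=\sum_{i=0}^{m-1}F_{2i}F_{2m-2-2i}+\sum_{j\ge1}X_{2j}F_{2m+2j-2}\qquad\text{for all } m\ge1. \tag{2.3}
$$

This is Tutte's equation. We do not know $X_2,\dots,X_d$, but we do know the first values of $F$:

$$
F_{2\ell}={\rm Cat}(\ell)+z\,\delta_{\ell,b}\qquad(0\le\ell\le b). \tag{2.4}
$$

Indeed, the outer contour of a map other than a tree contains a cycle. If such a map is irreducible and has outer degree at most $d$, this contour is a $d$-cycle. It then also bounds an inner face, so the map is the $d$-gon.

### 2.3. Maps with two boundaries

We work in $\mathbb Q((1/y))[[z,x]]$ and denote by $\mathcal P$ its subring $\mathbb Q[y][[z,x]]$. Set

$$
W=\sum_{m\ge0}F_{2m}\,y^{-2m-1},\qquad V=y-\sum_{j\ge1}X_{2j}\,y^{2j-1}.
$$

Equation (2.3) says that $VW-W^2$ contains no negative power of $y$. Hence
$$\Delta=(V-2W)^2=V^2-4(VW-W^2)$$
is an even polynomial in $y$, equal to $y^2-4$ when all weights vanish. By the formal implicit function theorem, there is a series $R\in\mathcal A$ with constant term $1$ such that $y^2-4R$ divides $\Delta$. The quotient equals $1$ when all weights vanish, so it is the square of an invertible element $Q$ of $\mathcal P$.

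Now substitute $y=u+R/u$, expanding in powers of $1/u$, and put $S=u-R/u$. Since $y^2-4R=S^2$, we may choose the sign of $Q$ so that

$$
V-2W=SQ. \tag{2.5}
$$

Let $\sigma$ be the involution $u\mapsto R/u$ of $\mathbb Q[u,1/u][[z,x]]$. Elements of $\mathcal P$ are symmetric under $\sigma$, and $S$ is antisymmetric. Write $[K]_-$ for the part of $K$ with negative powers of $u$. We use the following observation twice.

> *Suppose that $H$ contains only negative powers of $u$, and that one of $K$ and $K-2H$ is symmetric while the other is antisymmetric. Then $H=[K]_-$.*

Indeed, the hypothesis gives $K=H\pm\sigma H$, and $\sigma H$ contains only positive powers.

**The equation for $R$.** By (2.5), the observation applies to $K=V$ and $H=W$, so $W=[V]_-$. Compare the coefficients of $u^{-2b-1}$. The terms of $V$ of degree less than $2b+1$ in $y$ do not contribute, and these include all the unknown weights. We get

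$$
\sum_{\ell=0}^b F_{2\ell}\binom{-2\ell-1}{b-\ell}R^{b-\ell}=-\sum_{j>b}x_{2j}\binom{2j-1}{j+b}R^{j+b}.
$$

By (2.4) and the identity $\binom{-2\ell-1}{b-\ell}=(-1)^{b-\ell}\binom{b+\ell}{2\ell}$, this is (1.1).

**The second boundary.** Fix $j>b$, and let $\partial$ be the derivative with respect to $x_{2j}$ at fixed $y$, taken before the substitution. Differentiating $\Delta=(V-2W)^2$ and using (2.5), we find

$$
S\,\partial V-2S\,\partial W=\frac{\partial\Delta}{2Q}\in\mathcal P.
$$

This expression is symmetric, whereas $S\,\partial V$ is antisymmetric. Moreover (2.4) gives $\partial W=O(y^{-2b-3})$, so $S\,\partial W=O(u^{-2b-2})$. By the observation, $S\,\partial W=[S\,\partial V]_-$, and only the powers $u^{-2k}$ with $k>b$ occur in it.

For $i\le b$, the term $S\,y^{2i-1}\,\partial X_{2i}$ contains no such power, so the unknown weights drop out again. Only the term $-Sy^{2j-1}$ of $S\,\partial V$ contributes. Since $2jSy^{2j-1}=u\frac{d}{du}y^{2j}$, we obtain

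$$
2j\,S\,\partial W=\sum_{k>b}2k\binom{2j}{j+k}R^{j+k}u^{-2k}. \tag{2.6}
$$

A rooted map has no symmetry, and turning a face of degree greater than $d$ into a boundary does not affect irreducibility. So the operator $2j\,\partial$ adds a boundary of degree $2j$, and $F_{2m,2j}=2j\,\partial F_{2m}$.

To extract this coefficient we use the change of variable in a residue, $[y^{-1}]G=[u^0]\,SG$. It holds because $S/y=1+O(u^{-2})$, while for $k\ne-1$ the series $Sy^k=u\frac{d}{du}\frac{y^{k+1}}{k+1}$ has no term in $u^0$. Taking $G=2j\,y^{2m}\partial W$ and using (2.6) gives

$$
F_{2m,2j}=R^{m+j}\sum_{k>b}2k\binom{2m}{m+k}\binom{2j}{j+k}.
$$

The sum telescopes. Put $c_k(j)=2j\binom{2j-1}{j+k}$. Then $c_k(j)=(j-k)\binom{2j}{j+k}$ and $c_{k-1}(j)=(j+k)\binom{2j}{j+k}$, so

$$
c_{k-1}(m)\,c_{k-1}(j)-c_k(m)\,c_k(j)=(m+j)\,2k\binom{2m}{m+k}\binom{2j}{j+k}.
$$

Therefore, for $m,j>b$,

$$
F_{2m,2j}=c_b(m)\,c_b(j)\,\frac{R^{m+j}}{m+j}, \tag{2.7}
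$$

which is (1.2) for $r=2$.

### 2.4. The formula for $r\ge2$ boundaries

Write (1.1) as $\Phi(R)=0$. Differentiating it with respect to $z$ and to $x_{2j}$ gives

$$
\Phi'(R)\,\frac{\partial R}{\partial z}=-1,\qquad \Phi'(R)\,\frac{\partial R}{\partial x_{2j}}=-\binom{2j-1}{j+b}R^{j+b}.
$$

The first relation shows that $\Phi'(R)$ is invertible, so $R$ is the only solution of (1.1) with constant term $1$. Together, the two relations give
$$\frac{\partial R}{\partial x_{2j}}=\binom{2j-1}{j+b}R^{j+b}\,\frac{\partial R}{\partial z},$$
an identity of the kind used in Laplace's classical proof of Lagrange inversion. Hence, for every $a\ge1$,

$$
2j\,\frac{\partial}{\partial x_{2j}}\,\frac{R^a}{a}=c_b(j)\,\frac{\partial}{\partial z}\,\frac{R^{a+j+b}}{a+j+b}. \tag{2.8}
$$

Start from (2.7) and add the boundaries of degrees $2j_3,\dots,2j_r$ one at a time. Derivatives commute, so by (2.8) the $\ell$-th boundary brings a factor $c_b(j_\ell)$ and a derivative in $z$, and raises $a$ by $j_\ell+b$. We arrive at

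$$
F_{2j_1,\dots,2j_r}=\prod_{\ell=1}^r c_b(j_\ell)\;\frac{\partial^{r-2}}{\partial z^{r-2}}\,\frac{R^N}{N},\qquad N=(r-2)b+\sum_{\ell=1}^r j_\ell .
$$

This is (1.2), and the theorem is proved. ∎

### 2.5. The other description of $R$

In [1], $R$ is first introduced as $1+U_0$, where $U_0,\dots,U_b$ are series without constant term satisfying

$$
U_k=z\delta_{k,b-1}+\sum_{q\ge1}\ \sum_{\substack{k_1,\dots,k_q\ge1\\k_1+\dots+k_q=k+1}}U_{k_1}\cdots U_{k_q}\quad(0\le k<b),\qquad U_b=\sum_{j>b}\binom{2j-1}{j+b}x_{2j}R^{j+b}.
$$

For completeness we check that this defines the same series, as was first shown in [2, Section 5.4]. Put $h=1-zw^b-\sum_{k=1}^bU_kw^k$. Modulo $w^{b+1}$, the equations with $k<b$ read $1/h\equiv1+w(R-h)$, that is, $(1+Rw)h\equiv1+wh^2$. This is the Catalan equation, with unique solution

$$
h\equiv\sum_{\ell\ge0}{\rm Cat}(\ell)\,w^\ell(1+Rw)^{-2\ell-1}\pmod{w^{b+1}}.
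$$

The coefficient of $w^b$ expresses $-z-U_b$ in terms of $R$, and the equation for $U_b$ then becomes (1.1).

## 3. Enumeration formulas

The counting formulas of [1, Section 3] are specializations of (1.2). Consider rooted irreducible maps of outer degree $2m>d$ with $n_j$ inner faces of degree $2j$ for each $j\ge b$, and assume that $r=1+\sum_{j>b}n_j$ is at least $2$. Regard all faces of degree greater than $d$ as boundaries, then forget the labels and marked corners of all but the outer one. The number of these maps is

$$
2m\binom{2m-1}{m+b}\prod_{j>b}\frac1{n_j!}\binom{2j-1}{j+b}^{n_j}\ \frac{(n_b+r-2)!}{n_b!\,N}\,[z^{n_b+r-2}]\,\rho^N,
$$

where $N=(r-2)b+m+\sum_{j>b}jn_j$ and $\rho$ is the value of $R$ at $x=0$.

## 4. The case $b=0$

For unconstrained bipartite maps, let $z$ be a weight per vertex. Tutte's equation (2.3) then holds directly, with $X_{2j}=x_{2j}$ for all $j\geq1$ and $F_0=z$. Sections 2.3 and 2.4 apply with $b=0$, working with series in the $x_{2j}$ over the field $\mathbb Q(z)$.

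There are two changes. First, $\Delta$ reduces to $y^2-4z$ at $x=0$, so $R$ has constant term $z$. Second, the term $y$ of $V$ now contributes to the coefficient of $u^{-1}$, so (1.1) becomes
$$z-R+\sum_{j\ge1}\binom{2j-1}{j}x_{2j}R^j=0.$$
Formula (1.2) is then the Collet–Fusy formula [3].

## 5. Concluding remarks

The pointing formula of [2] follows from the same computation. Take $\partial=\partial/\partial z$ in Section 2.3. By (2.4), $S\,\partial W=u^{-2b}+O(u^{-2b-2})$, while $S\,\partial V$ contains no power below $u^{-2b}$. Hence $S\,\partial W=u^{-2b}$, which gives
$$\frac{\partial F_{2m}}{\partial z}=\binom{2m}{m+b}R^{m-b}.$$

The proof is not bijective, since it inverts (2.2) and solves a quadratic equation. In particular, it does not interpret $R$ as a generating function of slices or trees, for which we refer to [2, 5].

## References

[1] J. Bouttier and E. Guitter, *A note on irreducible maps with several boundaries*, Electron. J. Combin. **21**(1) (2014) P1.23, arXiv:1305.4816. Equation numbers refer to the arXiv version.

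[2] J. Bouttier and E. Guitter, *On irreducible maps and slices*, Combin. Probab. Comput. **23** (2014) 914–972, arXiv:1303.3728.

[3] G. Collet and É. Fusy, *A simple formula for the series of bipartite and quasi-bipartite maps with boundaries*, DMTCS Proc. **AR** (2012) 607–618, arXiv:1205.5215.

[4] T. Budd, *On polynomials counting essentially irreducible maps*, Electron. J. Combin. **29**(2) (2022) P2.45.

[5] J. Bouttier, E. Guitter and H. Manet, *Enumeration of planar bipartite tight irreducible maps*, arXiv:2410.08802.

[6] O. Bernardi and É. Fusy, *Unified bijections for maps with prescribed degrees and girth*, J. Combin. Theory Ser. A **119** (2012) 1351–1387, arXiv:1102.3619.

[7] W. T. Tutte, *On the enumeration of planar maps*, Bull. Amer. Math. Soc. **74** (1968) 64–74.

[8] W. G. Brown, *On the existence of square roots in certain rings of power series*, Math. Ann. **158** (1965) 82–89.

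[9] E. A. Bender and E. R. Canfield, *The number of degree-restricted rooted maps on the sphere*, SIAM J. Discrete Math. **7** (1994) 9–15.

[10] B. Eynard, *Counting Surfaces*, Progress in Mathematical Physics **70**, Birkhäuser (2016).
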